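# Plank covers with holes: radius 1/3, arbitrary positions, and patching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakaev and Yehudayoff proved that planks covering the unit disk minus a sufficiently small concentric disk have total width at least 2. Their proof allows a hole of radius about $10^{-25}$. We give a short, different proof for radius $1/3$; the statement fails for every radius above $2/3$. We then prove Bezdek's annulus conjecture for all convex bodies with $C^2$ boundary of positive curvature, in every dimension $n\ge2$, with any fixed number of holes placed anywhere in the body. Finally, we strengthen the Bakaev–Yehudayoff volume inequality: the uncovered set need not be small or central, but only short along every line.

## 1. Introduction

A *plank* is the closed region between two distinct parallel hyperplanes, and its width is their distance. All families of planks are finite. We write $D$ for the closed unit disk, $\mathbb B$ for the Euclidean unit ball of $\mathbb R^n$, and $M(x)$ for the number of planks containing $x$. Throughout, $n\ge2$.

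### Previous results

Bang [Ban] proved that planks covering a convex body $K$ have total width at least its minimal width $w(K)$. A. Bezdek [Bez] conjectured that this remains true when a sufficiently small homothetic copy of $K$ is removed from its interior.

White and Wisewell [WW] characterized the polygons for which the conjecture holds. Ambrus, Huddell, Lai, Quirk and Williams [AHLQW] disproved it for bodies in dimensions 2 and 3 that are "spiky" in a direction of minimal width, and asked about the remaining bodies. Bakaev and Polyanskii [BP] found the sharp hole size for cubes. For balls of dimension at least 3, the conjecture follows from an observation of W. Kuperberg (see [Bez]).

The concentric disk was settled by Bakaev and Yehudayoff [BY], who proved two statements.

* **(A)** For some $\varepsilon>0$, planks covering $D\setminus\varepsilon D$ have total width at least 2.
* **(B)** There are absolute constants $c,r_1>0$ with the following property. If $K\subset\mathbb R^n$ is an origin-symmetric convex body whose uncovered part $H$ lies in $rK$, with $r<r_1$, then $\sum_P|P\cap K|\ge|K|+c|H|/r$.

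For the disk, their unoptimized proof gives $\varepsilon$ and $c$ of order $10^{-25}$. To my knowledge, neither statement has been improved.

### New results

**Theorem 1.** *Planks covering $D\setminus\frac13D$ have total width at least $2$.*

This is within a factor of two of the optimal radius, which we do not determine. Indeed, take three planks $\{r/2\le\langle x,u_j\rangle\le1\}$ with unit normals at mutual angles $2\pi/3$. They cover $D\setminus rD$, and their total width $3-3r/2$ is less than 2 when $r>2/3$.

Call a compact set $C$ *$\varepsilon$-round* if, for every unit vector $\nu$, it lies in a ball of radius $\varepsilon$ that has the same supporting hyperplane as $C$ with outer normal $\nu$. Balls of radius at most $\varepsilon$ are $\varepsilon$-round.

**Theorem 2.** *Let $K=K_0+r\mathbb B\subset\mathbb R^n$, where $K_0$ is compact and convex and $r>0$, and let $N\ge1$. There is $\varepsilon>0$, depending only on $N$, $r$, $w(K)$ and $\operatorname{diam}K$, with the following property. If $C_1,\dots,C_N\subset K$ are $\varepsilon$-round, then planks covering $K\setminus\bigcup_jC_j$ have total width at least $w(K)$.*

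By Blaschke's rolling theorem [S, §3.2], a convex body with $C^2$ boundary of positive curvature has the form $K_0+r\mathbb B$ and is $R$-round for some $R$. Its small homothets are therefore $\varepsilon$-round. Thus **Bezdek's conjecture holds for all such bodies, uniformly in the position of the hole.** No symmetry is required, and the holes may touch the boundary. The uniformity is new even for the disk.

**Theorem 3.** *Let $K\subset\mathbb R^n$ be a convex body, and let $H$ be the part of $K$ left uncovered by a family of planks. Let $S$ be an origin-symmetric convex body with $H+S\subset K$. If every line meets $H$ in a set of total length at most $\lambda$, measured in the norm with unit ball $S$, then*
$$\sum_P|P\cap K|\ \ge\ |K|+\Big(\frac{10^{-11}}{\lambda}-2\Big)|H| .$$

Statement (B) is the special case $S=K/2$, $\lambda=4r$. Theorem 3 also applies to uncovered sets of large diameter, such as scattered holes or subsets of a thin spherical shell. It follows from a patching result, Proposition 6.

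### Methods

Theorems 1 and 2 use a smooth form of Bang's lemma in a Euclidean structure adapted to the planks. The idea of adapting the structure is due to Ball [Bal] and is also used in [AP, BP]. Our functional for choosing it is a variant of the one associated with radial isotropic position [F]. The main new step is to compare the *values* of Bang's functional at different translations. This handles nearly parallel planks, for which there is almost no room to translate.

Theorem 3 uses three ideas from [BY]: dense disks, bands scaled by a maximal crossing angle, and Vitali selection. We replace pruning and flattening by a single deletion step and a dyadic argument.

## 2. A smooth Bang lemma

Consider planks
$$P_i=\{x:|\langle x,u_i\rangle-b_i|\le w_i\},\qquad |u_i|=1,\qquad \sum_i w_i<1,$$
so that the total width is less than 2. Adding a very thin plank if necessary, we assume that they are not all parallel.

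Choose $w_i<w_i'<m_i$ with $\sum m_i=1$. Let $f_i$ be a convex function with $f_i'(s)=\max\{-1,\min\{1,s/w_i'\}\}$. For a positive definite matrix $A$, put
$$\lambda_i=\frac{m_i}{\langle Au_i,u_i\rangle},\qquad U(x)=\sum_i\lambda_if_i(\langle x,u_i\rangle-b_i),\qquad Z=\sum_i\lambda_i[-Au_i,Au_i].$$
The function $U$ is convex, Lipschitz and $C^1$, and $z(x):=A\nabla U(x)\in Z$. Write $\|x\|^2=\langle A^{-1}x,x\rangle$ and
$$\Phi_p(x)=U(x)-\tfrac12\|x-p\|^2 .$$
Let $\psi(p)=\max_x\Phi_p(x)$, and fix a global maximizer $X(p)$ for each $p$.

**Lemma 4.**

(a) *Every local maximizer $x$ of $\Phi_p$ is uncovered and satisfies $x=p+z(x)\in p+Z$.*

(b) *For all $p,p'$,*
$$\psi(p')\ge\psi(p)+\langle A^{-1}(X(p)-p),\,p'-p\rangle. \tag{1}$$
*In particular, $\psi$ is convex and*
$$\langle A^{-1}(X(p)-X(p')),\,p-p'\rangle\ge\|p-p'\|^2. \tag{2}$$

(c) *If $x_0=X(p)$, then $\|z(x)-z(x_0)\|\le2\|x-x_0\|$ for all $x$.*

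*Proof.* (a) The identity says that $\nabla\Phi_p(x)=0$. Suppose $x\in P_i$, and put $q_i=\langle Au_i,u_i\rangle$. Along $x+sAu_i$, for small $s$, the $i$-th term of $U$ has second derivative $q_im_i/w_i'>q_i$. The quadratic term has second derivative $-q_i$, and the other terms are convex. So $\Phi_p$ is strictly convex along this line near $x$, a contradiction.

(b) Evaluate $\Phi_{p'}$ at $X(p)+p'-p$ and use the convexity of $U$ to get (1). Adding (1) to the same inequality with $p$ and $p'$ exchanged gives (2).

(c) Let $g(\xi)=U(x_0+\xi)-U(x_0)-\langle\nabla U(x_0),\xi\rangle$. Convexity and maximality give $0\le g(\xi)\le\frac12\|\xi\|^2$. For $\xi=x-x_0$ and $\zeta=z(x)-z(x_0)=A\nabla g(\xi)$,
$$\tfrac12\|\zeta\|^2\ge g(\zeta)\ge g(\xi)+\langle A^{-1}\zeta,\zeta-\xi\rangle\ge\|\zeta\|^2-\|\zeta\|\,\|\xi\|.\qquad\square$$

**Lemma 5.** *Let $0<k<1$. At least one of the following holds.*

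(I) *$\sum m_i\langle u_i,e\rangle^2\le 1/(1+k^2)$ for every unit vector $e$.*

(II) *There are orthonormal coordinates $(t,y)\in\mathbb R^{n-1}\times\mathbb R$ and $a>1$ such that, for $A(t,y)=(at,y)$ and $u_i=(\alpha_i,\beta_i)$,*
$$Z\subset\Big\{\frac{|t|^2}{k^2}+y^2\le\rho^2\Big\},\qquad \rho^2=\frac{a^2+k^2}{(a+k^2)^2}<1,\qquad \sum_i\lambda_i|\alpha_i|^2=\frac{k^2}{a(a+k^2)}. \tag{3}$$

*Proof.* For a unit vector $e$, write $\beta_i=\langle u_i,e\rangle$ and $\alpha_i=u_i-\beta_ie$. Minimize
$$\sum_i m_i\log(a|\alpha_i|^2+\beta_i^2)+\log(1+k^2/a)$$
over $e$ and $a\ge1$. The normals are not all parallel, so this expression tends to infinity with $a$, uniformly in $e$. Hence a minimizer exists.

If the minimum occurs at $a=1$, then every pair $(e,1)$ is a minimizer. The derivative in $a$ is nonnegative there, which gives (I).

Otherwise, stationarity in $e$ and $a$ gives
$$\sum\lambda_i\beta_i\alpha_i=0,\qquad s_1:=\sum\lambda_i|\alpha_i|^2=\frac{k^2}{a(a+k^2)}.$$
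Then $s_2:=\sum\lambda_i\beta_i^2=1-as_1=a/(a+k^2)$, and $a^2s_1=k^2s_2$. By Cauchy–Schwarz, the support function of $Z$ satisfies
$$h_Z(\xi',\xi_n)^2\le(s_1+s_2)\sum\lambda_i\big(a\langle\alpha_i,\xi'\rangle+\beta_i\xi_n\big)^2\le(s_1+s_2)s_2\,(k^2|\xi'|^2+\xi_n^2).$$
Since $(s_1+s_2)s_2=\rho^2$, this proves (3). $\square$

In case (I) we always take $A$ to be the identity. Cauchy–Schwarz then gives
$$h_Z(\xi)^2\le\sum m_i\langle u_i,\xi\rangle^2. \tag{4}$$

## 3. Proof of Theorem 1

Suppose the total width is less than 2. Since planks are closed, every uncovered point of $D$ has Euclidean norm less than $1/3$. Apply Lemma 5 with $k^2=1/6$.

### Case (I)

It suffices to find $p$ with $|p|\ge1/3$ and $p+Z\subset D$. Then $X(p)$ and $X(-p)$ are uncovered points of $D$, and by (2) their distance is at least $2/3$. This is a contradiction.

Let $\mu\le1-\mu$ be the eigenvalues of $\sum m_iu_iu_i^T$. By (I), $\mu\ge1/7$. By (4), in the eigenbasis,
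$$Z\subset\{t^2/\mu+y^2/(1-\mu)\le1\}.$$

If $\mu\le1/4$, take $p=(1/3,0)$. For $(t,y)\in Z$,
$$(\tfrac13+t)^2+y^2\le1-\mu+(\tfrac13+t)^2-\frac{1-\mu}{\mu}t^2\le1-\mu+\frac{1-\mu}{9(1-2\mu)}\le1.$$
The last inequality is equivalent to $18\mu^2-10\mu+1\le0$, which holds on $[1/7,1/4]$.

Now let $\mu\ge1/4$. Then $Z\subset\frac{\sqrt3}2D$, and $Z$ has perimeter $4\sum m_i=4$. The set $\Lambda=\{p:p+Z\subset D\}$ is the intersection of the unit disks centered at the vertices of $Z$, and it has nonempty interior. Its boundary consists of at least two unit circular arcs. Let $c_1,c_2,\ldots\in Z$ be their centers in cyclic order, and put $s_j=|c_j-c_{j+1}|/2$.

At the corner $v_j$ between arcs $j$ and $j+1$, the outer normal turns from $v_j-c_j$ to $v_j-c_{j+1}$, through the angle $2\arcsin s_j$. The vectors $c_j-c_{j+1}$ are the chords of these successive arcs of normals, so their directions rotate monotonically once around. Thus $c_1c_2\ldots$ is a convex polygon inside $Z$, possibly a doubled segment. It follows that $\sum2s_j\le4$.

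If all $s_j\le1/2$, then $\arcsin s_j\le\pi s_j/3$. The perimeter of $\Lambda$ is therefore
$$2\pi-\sum2\arcsin s_j\ge2\pi/3,$$
so $\Lambda$ contains a point of norm at least $1/3$.

Otherwise some $s_j$ lies in $[1/2,\sqrt3/2]$. Writing $c_j$ and $c_{j+1}$ as signed sums of the vectors $m_iu_i$ shows that $|c_j-c_{j+1}|+|c_j+c_{j+1}|\le2$. So their midpoint has norm at most $1-s_j$. Its distance from $v_j$ is $\sqrt{1-s_j^2}$, whence
$$|v_j|\ge\sqrt{1-s_j^2}+s_j-1\ge\frac{\sqrt3-1}2>\frac13 .$$
In every case we have found the required $p$.

### Case (II)

Put $\eta=1-\rho$ and $\delta=1-\rho^2=(12a-5)/(6a+1)^2$. We have $\eta\ge\delta/2$ and
$$(3a+4)(12a-5)-(6a+1)^2=21(a-1)\ge0.$$
Therefore
$$6a\eta\ge3a\delta\ge1-4\delta. \tag{5}$$

Since $Z\subset\rho D$, the points $X(0,\pm\eta)$ lie in $D$, and so they have norm less than $1/3$. Applying (1) with $p=(0,\pm\eta)$ and $p'=0$ gives
$$\psi(0,\pm\eta)\le\psi(0)+\eta/3. \tag{6}$$

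By convexity of $\psi$, after reflecting the first coordinate if necessary, we have $\psi(p)\ge\psi(0)$ for $p=(1/3,0)$. Write $X(p)=p+(\xi,\zeta)$. Inequality (1) with $p'=0$ gives $\xi\ge0$. With $p'=(0,\pm\eta)$ it gives
$$\psi(0,\pm\eta)\ge\psi(0)-\frac{\xi}{3a}\pm\eta\zeta.$$
Comparing with (6), we get
$$a\eta\,(3|\zeta|-1)\le\xi. \tag{7}$$

The point $X(p)$ is uncovered and has norm at least $1/3$, so it lies outside $D$. Together with (3), this says
$$(\tfrac13+\xi)^2+\zeta^2>1,\qquad 6\xi^2+\zeta^2\le1-\delta. \tag{8}$$
Hence $0<\delta<(\frac13+\xi)^2-6\xi^2$. This forces $\xi<0.235$, and then (8) gives $|\zeta|>0.82$. It also gives $1-4\delta>4\xi+20(\xi-\frac16)^2$. By (5) and (7),
$$(3|\zeta|-1)\big(4\xi+20(\xi-\tfrac16)^2\big)<6\xi. \tag{9}$$

From (9), $|\zeta|<5/6$. Then (8) gives $\frac13+\xi>\sqrt{11}/6>0.55$, so $20(\xi-\frac16)^2>0.05>\xi/5$. The left side of (9) therefore exceeds $1.46\cdot4.2\,\xi>6\xi$, a contradiction. $\blacksquare$

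## 4. Proof of Theorem 2

Rescale so that $w(K)=2$. Decreasing $r$ and enlarging $K_0$, we may assume $r\le1/2$. Note that $K_0-K_0\supset2(1-r)\mathbb B$. Set
$$R=\tfrac12\operatorname{diam}K,\qquad c=\frac r{\sqrt R}\le\frac12,\qquad k=\frac c{60N},\qquad L=\frac{4000N}{k^2},\qquad r_*=r\Big(1-\frac1{\sqrt{1+k^2}}\Big).$$
Choose $\varepsilon>0$ such that
$$\varepsilon<r_*/N,\qquad 5\sqrt{\varepsilon L}<k/N. \tag{10}$$
Suppose that planks of total width less than 2 cover $K\setminus\bigcup C_j$, and apply Lemma 5.

### Case (I)

The set $K_0$ contains a translate of each segment $(1-r)[-u_i,u_i]$. By convexity it contains a translate $p_0+(1-r)Z$. By (I) and (4), $p+Z\subset K$ whenever $|p-p_0|\le r_*$.

Take $N+1$ equally spaced points $p$ on a diameter of this ball, including its endpoints. By (2), their images $X(p)$ are uncovered points of $K$ at mutual distances at least $2r_*/N>2\varepsilon$. They cannot all lie in $N$ sets of diameter at most $2\varepsilon$.

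### Case (II)

Let $e$ be the last coordinate vector. Translate so that a longest chord of $K_0$ parallel to $e$ has endpoints $\pm(\ell-r)e$. Then $1\le\ell\le R$. Put
$$\eta=\ell-\rho,\qquad d(y)=\ell-|y|.$$
By (3), $\eta\ge(1-\rho^2)/2\ge k^2/(2(a+k^2))\ge k^2/(4a)$. Hence
$$\frac1a\le\frac{4\eta}{k^2},\qquad \sum\lambda_i|\alpha_i|^2\le\frac{16\eta^2}{k^2},\qquad |z'|\le k\sqrt{2(\rho-|z_n|)}\ \text{ for }(z',z_n)\in Z. \tag{11}$$

The body $K$ contains the ellipsoid $\{|t|^2/r^2+y^2/\ell^2\le1\}$. It therefore contains
$$\Sigma=\{(t,y):|y|\le\ell,\ |t|\le c\sqrt{d(y)}\}.$$
Let $\Sigma_d^\pm=\Sigma\cap\{\pm y\ge\ell-d\}$ be the two caps of $\Sigma$ of depth $d$.

We show that the holes are thin in these caps. This will force most of the points $X(p)$ toward the tips of $\Sigma$, where they are too spread out to fit in the holes.

**Step 1. The holes are thin.** We claim that
$$\operatorname{diam}(C_j\cap\Sigma_d^\pm)\le5\sqrt{\varepsilon d}\qquad\text{for } d\ge\eta. \tag{12}$$

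Let $\nu=(\nu',\nu_n)$ be an outer unit normal of $K_0-K_0$ at its boundary point $2(\ell-r)e$. Then $\pm(\ell-r)e$ maximizes $\langle\cdot,\pm\nu\rangle$ on $K_0$, and $(\ell-r)\nu_n\ge1-r$. Consequently $1-\nu_n\le2\eta$ and $|\nu'|\le2\sqrt\eta$. For $x=(t,y)\in\Sigma_d^+$,
$$h_K(\nu)-\langle x,\nu\rangle=(\ell-y)\nu_n+r(1-\nu_n)-\langle t,\nu'\rangle\le d+\eta+\sqrt{d\eta}\le3d.$$

Since $C_j\subset K$ is $\varepsilon$-round, $C_j\cap\Sigma^+_d$ lies in a cap of depth at most $3d$ of a ball of radius $\varepsilon$. All points of such a cap are within $\sqrt{6\varepsilon d}$ of its pole. This proves (12) for $\Sigma_d^+$. For $\Sigma_d^-$, use $-\nu$.

**Step 2. A family of uncovered points.** Fix a unit vector $v\in\mathbb R^{n-1}$. Let $|\tau|\le k\sqrt\eta$ and $|q|\le\eta/2$, and write $X(\tau v,q)=(t,y)=(\tau v+z',q+z_n)$. Using (11), we obtain
$$d(y)\ge\eta/2+\rho-|z_n|,\qquad |t|\le3k\sqrt{d(y)}. \tag{13}$$
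So $X(\tau v,q)$ is an uncovered point of $\Sigma$. For fixed $\tau$, its last coordinate $Y(q)$ is increasing in $q$, by (2).

**Step 3. The height $Y$ crosses the middle of $\Sigma$ quickly.** Fix $\tau$ as above and $d_*\ge L\eta$. Let $-\eta/2\le q_-<q_+\le\eta/2$. Suppose that $Y(q_-)$ and $Y(q_+)$ lie in the same one of the two intervals
$$\{y\ge0:d_*\le d(y)\le\tfrac54d_*\},\qquad\{y\le0:d_*\le d(y)\le\tfrac54d_*\}.$$
We claim that
$$q_+-q_-\le\frac{128\,\eta^2}{k^2d_*}. \tag{14}$$

Put $q_0=(q_-+q_+)/2$, $x_0=(t_0,y_0)=X(\tau v,q_0)$ and $d=d(y_0)$. By monotonicity, $d\ge d_*$ and $|Y(q_\pm)-y_0|\le d/4$. Define
$$T=\tfrac12c\sqrt d,\qquad J=[y_0-d/2,\,y_0+d/2],\qquad Q=\{|t|\le T\}\times J,\qquad \theta=3k\sqrt d.$$
The set $Q$ contains $x_0$ and lies in $\Sigma_{2d}^+$ or in $\Sigma_{2d}^-$.

*A gradient bound on $Q$.* By (11), $1/a\le d$. So for $x\in Q$ we have $\|x-x_0\|^2\le4T^2/a+d^2/4\le d^2$. Lemma 4(c) and (13) give $\rho-|z_n(x)|\le3d$. By (11),
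$$|z'(x)|<\theta\qquad(x\in Q). \tag{15}$$

*Two covered columns.* For $0<\sigma\le T/2=15Nk\sqrt d$, the columns
$$\{t:|t-(\tau\pm\sigma)v|\le\theta\}\times J$$
lie in $Q$. By (10) and (12), $\operatorname{diam}(C_j\cap Q)\le k\sqrt d$. So the values of $\sigma$ for which $C_j$ meets a column lie in two intervals of length $7k\sqrt d$. Since $14N<15N$, we can fix $\sigma$ such that both columns miss all the holes. Both columns are then covered by planks.

For $s\in\{0,\pm\sigma\}$ and $y\in J$, define
$$F_s(y)=\max_{|\xi|\le\theta}\Big[U\big((\tau+s)v+\xi,\,y\big)-\frac{|\xi|^2}{2a}\Big]-\frac{y^2}2 .$$
By (15), the outward derivative of the bracket is negative on $|\xi|=\theta$. So every maximizing $\xi$ is interior.

The functions $F_{\pm\sigma}$ are convex. Otherwise, for some $q\in\mathbb R$, the function $F_{\pm\sigma}(y)+qy$ would have a local maximum in the interior of $J$. This would give a local maximizer of $\Phi_{((\tau\pm\sigma)v,q)}$ in a covered column, contrary to Lemma 4(a).

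*The function $F_0$ is nearly convex.* Let $E=F_\sigma+F_{-\sigma}-2F_0$. Convexity of $U$ gives $E\ge0$. The mean value theorem gives
$$E(y)\le\sigma\operatorname*{osc}_{|t|\le T}\partial_vU(t,y)\le\sigma\sum_i\lambda_i|\alpha_i|\,o_i(y),$$
where
$$o_i(y)=f_i'(\beta_iy-b_i+T|\alpha_i|)-f_i'(\beta_iy-b_i-T|\alpha_i|).$$
Since $f_i'$ increases from $-1$ to $1$, we have $\int_Jo_i\le2d$ and $|\beta_i|\int_Jo_i\le4T|\alpha_i|$. As $|\alpha_i|+|\beta_i|\ge1$, it follows that $\int_Jo_i\le|\alpha_i|(2d+4T)$. Using $T\le1/4$, $T^2\le d/16$ and (11), we get
$$\int_JE\le\frac T2(2d+4T)\frac{16\eta^2}{k^2}\le\frac{8\eta^2d}{k^2}. \tag{16}$$

*The function $F_0$ bends downward near $y_0$.* Define $\widetilde F$ like $F_0$, but without the restriction $|\xi|\le\theta$. Then $F_0\le\widetilde F$, with equality at $y_0$ by (15). Also, $Y(q)$ maximizes $\widetilde F(y)+qy$.

Put $g(y)=\widetilde F(y)+q_0y$ and $\gamma=(q_+-q_-)/2$. For every $y$,
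$$g(y)\pm\gamma y\le g(Y(q_\pm))\pm\gamma Y(q_\pm)\le g(y_0)\pm\gamma y_0+\gamma d/4 .$$
Take $y=y_0\pm h$, with $d/4\le h\le d/2$, and add the two inequalities:
$$F_0(y_0+h)+F_0(y_0-h)-2F_0(y_0)\le-(q_+-q_-)(h-d/4).$$
Since $2F_0+E$ is convex and $E\ge0$, this implies
$$E(y_0+h)+E(y_0-h)\ge2(q_+-q_-)(h-d/4).$$
Integrating in $h$ gives $\int_JE\ge(q_+-q_-)d^2/16$. With (16), this proves (14).

**Step 4. Conclusion.** Apply (14) with $d_*=(5/4)^jL\eta$ for $j=0,1,\dots$. For each fixed $\tau$, the set of $q\in[-\eta/2,\eta/2]$ with $d(Y(q))\ge L\eta$ has measure at most
$$2\cdot5\cdot\frac{128\,\eta}{k^2L}<\frac\eta{2N+1}.$$
Hence there is a single $q$ for which all $2N+1$ uncovered points
$$X\big(jk\sqrt\eta\,v/N,\ q\big),\qquad j=-N,\dots,N,$$
lie in $\Sigma^+_{L\eta}\cup\Sigma^-_{L\eta}$. Two of them lie in the same cap and the same hole. Their distance is at least $k\sqrt\eta/N$ by (2), and at most $5\sqrt{\varepsilon L\eta}$ by (12). This contradicts (10). $\blacksquare$

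## 5. Patching, and the proof of Theorem 3

In this section the total width is unrestricted, and $D_R$ denotes the open disk of radius $R$ about the origin.

**Proposition 6 (patching).** *For any family of planks in the plane, the uncovered part of $D_1$ can be covered by finitely many planks of total width at most $2\cdot10^5\int_{D_{25}}|M-1|$.*

*Proof.* Put $\Delta=\int_{D_{25}}|M-1|$. Slice each plank into parallel lines. Let $\nu$ be the measure on these lines given by Lebesgue measure on the offsets, summed over the planks. For every Borel set $E$,
$$\int|\ell\cap E|\,d\nu(\ell)=\int_EM.$$
Write $s(\ell,\ell')$ for the sine of the angle between two lines. It satisfies the triangle inequality.

**Good lines.** Let $\Omega$ be the union of all open disks $B\subset D_{25}$ with $\int_BM>\frac43|B|$. The Vitali covering lemma gives $|\Omega|\le27\Delta$, so $\int_\Omega M\le28\Delta$.

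Call a slicing line *good* if $|\ell\cap\Omega|\le1/100$. The other slicing lines have measure at most $2800\Delta$.

Let $G$ be the complement of the union of the good lines. Since $|\ell\cap\Omega|$ is lower semicontinuous in $\ell$, the set $G$ is open. Its components are convex, and it contains every uncovered point. Each line meets $D_3$ in length at most 6, so
$$|G\cap D_3|\le\Delta+6\cdot2800\Delta=16801\Delta. \tag{17}$$

**Few lines cross a good line.** For a good line $\ell$ and $\beta>0$, we claim that
$$\nu\{\ell':\ell'\text{ crosses }\ell\text{ in }D_{20},\ 0<s(\ell,\ell')\le\beta\}\le\beta/10. \tag{18}$$

We may assume $\beta\le1$. Push the measure of these lines forward to their crossing points, obtaining a measure $\mu$ on $\ell$. It has a piecewise constant density. The density vanishes almost everywhere outside $\Omega$: at a point of $\ell$ interior to another plank, $M$ has average at least $3/2$ on small disks.

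Call a dyadic interval $I\subset\ell$ of length at most 1 *heavy* if $\mu(I)>5\beta|I|$. Let $I$ be heavy, $x\in I$ and $r=\beta|I|$. Every line counted by $\mu(I)$ passes within $r$ of $x$, so
$$\int_{B(x,2r)}M\ge2\sqrt3\,r\cdot5r>\tfrac43\cdot4\pi r^2 .$$
Since $B(x,2r)\subset D_{25}$, we get $I\subset\Omega$. In particular, no interval of length 1 is heavy.

Comparing with the dyadic parent, every maximal heavy interval therefore satisfies $\mu(I)\le10\beta|I|$. Outside these intervals the density is at most $5\beta$ almost everywhere. Hence $\mu(\ell)\le10\beta|\ell\cap\Omega|\le\beta/10$, which proves (18).

**Bands.** For a good line $\ell$ meeting $\overline{D_2}$, let $\alpha=\alpha(\ell)$ be the maximum of $s(\ell,\ell')$ over good lines $\ell'$ that meet $\ell$ in $\overline{D_5}$. Consider only lines with $\alpha>0$. They have the following property.

$(*)$ *If a good line $\ell''$ contains a point of $D_4$ within distance $\alpha$ of $\ell$, then $s(\ell,\ell'')\le\alpha$.*

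Indeed, otherwise $\ell''$ would cross $\ell$ within distance 1 of that point, contradicting the maximality of $\alpha$.

Let $T(\ell)=\{x\in D_3:\operatorname{dist}(x,\ell)\le\alpha/2\}$. Its area is at least $3\alpha$. Let $\ell'$ attain the maximum $\alpha$, and let $\ell''$ be a good line through a point $x\in T(\ell)$. By $(*)$ there are two possibilities.

* If $\alpha/2\le s(\ell,\ell'')\le\alpha$, then $\ell''$ crosses $\ell$ in $D_4$.
* If $s(\ell,\ell'')<\alpha/2$, then $\alpha/2\le s(\ell',\ell'')\le3\alpha/2$. Since $\operatorname{dist}(x,\ell')\le\alpha/2+8\alpha$, the line $\ell''$ crosses $\ell'$ within distance 17 of $x$, hence in $D_{20}$.

By (18), these lines have measure at most $\alpha/4$ in total. They cover area at most $3\alpha/2$ in $D_3$. Therefore
$$|T(\ell)\cap G|\ge\tfrac32\alpha(\ell). \tag{19}$$

Greedily select a maximal family of disjoint bands $T(\ell_j)$, in decreasing order of $\alpha_j=\alpha(\ell_j)$. The family is finite, because $\alpha$ takes only finitely many values. By (19), $\sum\alpha_j\le\frac23|G\cap D_3|$.

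**The patch.** Let $x\in D_1$ be uncovered, and let $G_x$ be its component in $G$.

Suppose first that $G_x\not\subset D_2$. The convex set $G_x\cap D_2$ has diameter at least 1, so it lies in a plank, parallel to a diameter, of width at most $2|G_x\cap D_2|$. Only finitely many components arise in this way, since the uncovered set has finitely many components. Their planks have total width at most $2|G\cap D_3|$.

Now suppose that $G_x\subset D_2$. Let $\ell$ be a nearest good line to $x$, at distance $r>0$. It meets $\overline{D_2}$. Move from $x$ parallel to $\ell$, in a direction in which the norm increases, until first reaching a good line $\ell'$ at a point $x'$. Then $|x'|\le2$ and $|x'-x|\le2$, so
$$r\le\operatorname{dist}(x,\ell')\le2s(\ell,\ell').$$
Thus $\ell'$ crosses $\ell$ within distance 2 of $x'$, and so $r\le2\alpha(\ell)$.

Some selected band with $\alpha_j\ge\alpha(\ell)$ shares a point $y$ with $T(\ell)$. The projection of $y$ onto $\ell$ lies in $D_4$, within $\alpha_j$ of $\ell_j$. By $(*)$, $s(\ell,\ell_j)\le\alpha_j$. Since $|x-y|\le4$,
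$$\operatorname{dist}(x,\ell_j)\le2\alpha_j+4\alpha_j+\alpha_j=7\alpha_j.$$
So the planks of width $14\alpha_j$ centered on the lines $\ell_j$ cover all such points $x$.

The total width used is at most $(2+28/3)|G\cap D_3|$. By (17), this is at most $2\cdot10^5\Delta$. $\square$

**Proof of Theorem 3.** Choose a two-dimensional subspace $V$ to which no plank normal is orthogonal. By John's theorem, $V$ has a Euclidean structure in which $D_{25}\subset S\cap V\subset D_{36}$.

Fix a plane $V'$ parallel to $V$. The planks meet $V'$ in planar planks, and every line in $V'$ meets $H$ in Euclidean length at most $36\lambda$. Take a maximal set of points $x_j\in H\cap V'$ at mutual distances at least 1. The disks $x_j+D_1$ cover $H\cap V'$. The disks $x_j+D_{25}$ lie in $K$, and no point belongs to more than $51^2$ of them.

A planar plank of width $w$ meets $H\cap V'$ in area at most $36\lambda w$. Applying Proposition 6 around each $x_j$ therefore gives
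$$|H\cap V'|\le36\lambda\cdot2\cdot10^5\cdot51^2\int_{K\cap V'}|M-1|\le10^{11}\lambda\int_{K\cap V'}|M-1| .$$
Integrate over the planes $V'$ and use the identity
$$\int_K|M-1|=\sum_P|P\cap K|-|K|+2|H|.\qquad\blacksquare$$

For the disk, with $H\subset rD$ and $r<1/25$, one rescaled application of Proposition 6 gives the better constant
$$\sum_P|P\cap D|\ge|D|+(10^{-7}/r-2)|H|.$$

## 6. Two examples

**The power of $\lambda$ in Theorem 3 is optimal.** For small $r$, take the two planks $\{r\le\pm y\le1\}$ together with the planks
$$\{|y\pm2^{2-j}x+6r|\le3r\},\qquad 0\le j\le\log_2(1/r).$$
The $j$-th pair covers $\{2^jr\le|x|\le2^{j+1}r,\ |y|\le r\}$, and every plank misses $(-r/2,r/2)^2$. So the uncovered part $H$ of $D$ lies in $[-r,r]^2$ and has area at least $r^2$. With $S=D/2$ we have $\lambda=O(r)$, while $\sum|P\cap D|-|D|=O(r\log(1/r))$. Thus the factor $1/\lambda$ can be improved by at most a logarithm.

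**A $C^1$ boundary does not suffice for homothetic holes in arbitrary position.** We adapt the construction of [WW, AHLQW]. Near $0$, the function $f(x)=|x|/\log(1/|x|)$ is convex and $C^1$. For small $b$, let $K$ be the region $\{f(x)\le y\le b\}$ with its two corners slightly rounded. It contains the triangle $\{|x|\le y\le b\}$, so $w(K)=b$.

Fix $0<\varepsilon<1$, and for small $t>0$ define $x_t>0$ by $f(x_t)=t$. Below height $t$, the set $K\setminus\varepsilon K$ lies between the graphs of $f(x)$ and $\varepsilon f(x/\varepsilon)$ over $|x|\le x_t$. As $t\to0$, both graphs are uniformly within $o(t)$ of $t|x|/x_t$. So three planks of total width $b-t+o(t)<b$ cover $K\setminus\varepsilon K$. After widening them slightly, we can move the hole into the interior of $K$.

Hence the absence of spikes, asked about in [AHLQW], does not by itself give a homothety ratio that works in all positions.

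## References

* [AP] A. Akopyan, A. Polyanskii, *A short proof of Ball's plank theorem*, arXiv:2609.36163.
* [AHLQW] G. Ambrus, J. Huddell, M. Lai, M. Quirk, E. Williams, *Covering spiky annuli by planks*, Discrete Comput. Geom. 76 (2026), 978–987.
* [BP] E. Bakaev, A. Polyanskii, *A sharp plank theorem for cube annuli*, arXiv:2611.00379.
* [BY] E. Bakaev, A. Yehudayoff, *Volume stability of plank covers*, arXiv:2609.30409.
* [Bal] K. Ball, *The plank problem for symmetric bodies*, Invent. Math. 104 (1991), 535–543.
* [Ban] T. Bang, *A solution of the "plank problem"*, Proc. Amer. Math. Soc. 2 (1951), 990–993.
* [Bez] A. Bezdek, *Covering an annulus by strips*, Discrete Comput. Geom. 30 (2003), 177–180.
* [F] J. Forster, *A linear lower bound on the unbounded error probabilistic communication complexity*, J. Comput. System Sci. 65 (2002), 612–625.
* [S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
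* [WW] S. White, L. Wisewell, *Covering polygonal annuli by strips*, Discrete Comput. Geom. 37 (2007), 577–585.
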